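\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{THE EXACT THRESHOLD FOR COLOURED CHARGES IN QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gribov ambiguity is known to forbid a gauge invariant dressing of a
quark that is valid for all gluon fields. We find the exact field strength
at which this obstruction sets in. For every $SU(N)$, a non-perturbative
dressing is constructed on the whole set of fields with
$\int d^3x\,(g^2B^a_iB^a_i)^{3/4}<2\pi^2\,3^{3/4}$. No dressing exists
once equality is allowed, even if only Gauss's law is imposed and the
dressing need not be unitary. The threshold is the value taken by the
sphaleron. In terms of magnetic energy and r.m.s.\ radius it is
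${\cal E}R=3\pi/4\alpha_s$.
\end{abstract}

\section{Charged States in QED}

A matter field changes under local gauge transformations, so it can create
a physical charge only in the company of a cloud of gauge field, its
dressing. For a static electron Dirac's choice~\cite{dirac} is
\begin{equation}
\psi_{\rm c}=\exp\Big(ie\,\frac{\partial_iA_i}{\nabla^2}\Big)\psi\,.
\label{dirac}
\end{equation}
This may be read as the outcome of a relaxation. Let the transverse part of
$A$ decay, with the longitudinal part held fixed, until no magnetic field is
left. What remains is a pure gauge, and Eq.~\ref{dirac} is the electron in
the gauge where this remainder vanishes. Nothing can halt the decay, so the
dressing exists for fields of any strength.

Bagan, Lavelle, McMullan, Fiol and Roy~\cite{source} extended
Eq.~\ref{dirac} to QCD at order $g^2$. Following Ref.~\cite{review}, they
argued that no complete extension is possible: a dressing yields a gauge
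fixing, and there is no global gauge fixing~\cite{gribov,singer}. This
argument does not say which gluon fields are responsible, and the scale at
which the description of a single quark fails was left open. We shall see
that the relaxation can be carried over to QCD up to a definite field
strength, and that every dressing fails at that same strength.

\section{Charged States in QCD}

Take the gauge group $SU(N)$, $N\ge2$, with anti-hermitian generators $T^a$
orthonormal for $\la\xi,\eta\ra=-2\,{\rm tr}\,\xi\eta$. We absorb the
coupling, writing $A=gA^aT^a$ and $B=*F=gB^aT^a$, so that
$A^U=U^{-1}AU+U^{-1}dU$ and $\psi^U=U^{-1}\psi$.

Colour charge is defined only if gauge transformations have a limit at
spatial infinity~\cite{review}. As usual we therefore compactify space to
the unit sphere $S^3$, with metric $\omega^2d{\bf x}^2$,
$\omega=2/(1+r^2)$. Gauge fields lie in the Sobolev space $H^1(S^3)$. Gauge
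transformations lie in $H^2(S^3)$ and so are continuous. We call $U$
\emph{local} if $U(\infty)=1$, and \emph{small} if it is connected to the
identity through local transformations. Gauss's law requires invariance
under the small ones only.

A dressing on a set of gauge fields is a continuous map $A\mapsto h[A]$,
where $h[A]$ is an invertible matrix function on $S^3$, such that
\begin{equation}
h[A^U]=U^{-1}h[A]\,.
\label{dress}
\end{equation}
Then $h^{-1}\psi$ is a gauge invariant quark. We measure the strength of a
field by the scale invariant number
\begin{equation}
\nu(A)=\frac{1}{2\pi^2\,3^{3/4}}\int d^3x\,(g^2B_i^aB_i^a)^{3/4}
=\int b^{3/2}\,,\qquad b=\frac{|B|}{\sqrt3}\,.
\label{nu}
\end{equation}
Here and below, norms and integrals with no measure shown refer to the round
metric and to the uniform measure of total mass one on $S^3$. The two forms
of $\nu$ agree by conformal invariance. Our result has two halves.

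\medskip\noindent
{\bf (I)} \emph{On the set $\nu<1$ there is an $SU(N)$-valued dressing,
continuous from $H^1$ to $H^2$, with $h[0]=1$ and $h[A](\infty)=1$. It is
covariant under spatial rotations, and for every gauge transformation}
\begin{equation}
h[A^U]=U^{-1}\,h[A]\,U(\infty)\,.
\label{cov}
\end{equation}

\noindent
{\bf (II)} \emph{On the set $\nu\le1$ there is no dressing. This is so even
if Eq.~\ref{dress} is required only for small $U$, if $h[A]$ may be any
continuous map $S^3\to GL(N,\mathbb C)$, and if its dependence on $A$ is
continuous only in the uniform norm.}

\medskip
By Eq.~\ref{cov} the quark $h^{-1}\psi$ is invariant under all local
transformations and carries the fundamental colour representation. The same
$h$ gives a dressed gluon $A^h$. The condition $h[A]=1$ is a gauge fixing
with no copies anywhere in $\nu<1$.

Earlier work bounds this threshold only qualitatively. Uhlenbeck's local
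Coulomb gauge~\cite{uhl} requires $\int|B|^{3/2}$ to be below an
unspecified small constant. Singer's theorem~\cite{singer} concerns the
space of all fields. Explicit Gribov copies~\cite{ilm}, and the fact that
the $SU(2)$ sphaleron lies on the boundary of the fundamental
domain~\cite{vanbaal}, concern the Coulomb gauge in particular.

The use of a gradient flow to fix a gauge is not new~\cite{rade,caloric}.
The closest precedent for (I) is in four dimensions, where the Yang--Mills
action is conformally invariant and an explicit gap theorem gives a
retraction by the Yang--Mills flow~\cite{four}. The three-dimensional gap
theorems of Ref.~\cite{gap} concern solutions of the ordinary Yang--Mills
equation, whose energy is not the invariant quantity $\nu$. For abelian
fields the sharp inequality between $\int|B|^{3/2}$ and helicity was found
recently~\cite{wz}. We do not use it.

Sections 3 and 4 prove (I), and Section 5 proves (II).

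\section{Stationary Fields}

We would like to relax $A$ by decreasing $\nu$. This functional is not
smooth at $B=0$, and its scale invariance spoils compactness. In the spirit
of Ref.~\cite{su} we raise the exponent slightly, and we also make the
integrand quadratic at very weak and very strong fields. For
$0<\eps\le\frac13$ put
\[
p=\frac{3-\eps}{2-\eps}\,,\qquad \Lambda=e^{1/\eps^2}\,,\qquad
[w]=\min\{\max\{w,\Lambda^{-1}\},\Lambda\}\,.
\]
Define a one-form $W$, with norm $w=|W|$, by
\begin{equation}
B=\sqrt3\,\Phi(W)\,,\qquad \Phi(W)=[w]^{1-\eps}\,W\,,\qquad
\hbox{so that}\quad b=[w]^{1-\eps}w\,.
\label{const}
\end{equation}
The Jacobian of $\Phi$ is symmetric with eigenvalues in
$[\Lambda^{-1},2\Lambda]$. Hence $\Phi$ and its inverse are Lipschitz and
strongly monotone. The functional to be decreased is
\[
E_\eps(A)=\int f_\eps(b)\,,\qquad f_\eps(b)=p\int_0^b w(b')\,db'\,.
\]
For fixed $\eps$, $f_\eps$ lies between two positive multiples of $b^2$. We
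have $w=b^{p-1}$ for $\Lambda^{-1}\le w\le\Lambda$, $w\ge b^{p-1}$ above
this range, and $w\le1+b$ everywhere. Therefore
\begin{equation}
f_\eps(b)\ge b^p-\Lambda^{-1}\,,\qquad 0\le f'_\eps(b)\le2(1+b)\,,\qquad
\lim_{\eps\to0}E_\eps(A)=\nu(A)\,,
\label{fprop}
\end{equation}
the last by dominated convergence. The differential of $E_\eps$ is
\begin{equation}
dE_\eps(a)=\frac{p}{\sqrt3}\int\la W,\curl_Aa\ra\,.
\label{dE}
\end{equation}
Together with the Bianchi identity, this shows that a stationary field
obeys, weakly,
\begin{equation}
\curl_AW=0\,,\qquad \dv_A\Phi(W)=0\,.
\label{eom}
\end{equation}

Only a stationary field can halt the relaxation. For $n\ge3$ let $\gamma_n$
be the smaller of $1$ and the infimum of $E_\eps(A)$, taken over all
$\eps\le1/n$ and all stationary fields of $E_\eps$ with $B\not\equiv0$. The
rest of this section proves that
\begin{equation}
\lim_{n\to\infty}\gamma_n=1\,.
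\label{gap}
\end{equation}

\paragraph{Regularity.}
We first show that a solution of Eq.~\ref{eom} has $W\in H^1$. There are no
harmonic one-forms on $S^3$, so the Hodge decomposition gives
\[
\Big|\int\la Z,Y\ra\Big|\le C\big(\|\curl Z\|_{H^{-1}}\|Y\|_2
+\|Z\|_2\|\dv Y\|_{H^{-1}}\big)
\]
for square integrable one-forms $Z,Y$. Let $\tau_t$ be the pull-back by the
flow of a Killing field. It commutes with $\curl$, $\dv$ and $\Phi$. Take
$Z=\tau_tW-W$ and $Y=\tau_t\Phi(W)-\Phi(W)$. Since $\Phi$ is Lipschitz and
strongly monotone,
\[
\|\tau_tW-W\|_2\le C_\eps\|\tau_tJ-J\|_{H^{-1}}\,,\qquad
J=(\curl W,\dv\Phi(W))\,.
\]
By Eq.~\ref{eom}, $|J|\le C_\eps|A|\,w$, and $A\in L^6$. If $W\in L^q$ with
$2\le q\le3$, then $J\in L^{6q/(6+q)}\subset H^{\alpha-1}$ with
$\alpha=2-3/q$, and the right hand side is $O(|t|^\alpha)$. Thus
$W\in H^{\alpha'}$ for all $\alpha'<\alpha$, and $W\in H^1$ if $\alpha=1$.
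Taking $q=2$ gives $W\in L^{5/2}$. Then $q=5/2$ gives
$W\in H^{1/2}\subset L^3$, and $q=3$ gives $W\in H^1$.

\paragraph{An inequality for $w$.}
Write $S_{ij}=(\nabla_A)_iW_j$ in an orthonormal frame. The Weitzenb\"ock
identity on $S^3$ reads
\begin{equation}
\int\big(|\curl_AW|^2+|\dv_AW|^2\big)
=\int\big(|S|^2+2w^2+\epsilon_{ijk}\la B_k,[W_i,W_j]\ra\big)\,.
\label{weitz}
\end{equation}
Every term is continuous in $(A,W)\in H^1\times H^1$, so it holds for our
fields. Diagonalising $\xi$ shows that $|[\xi,\eta]|\le|\xi||\eta|$ in
$su(N)$. As $B=\sqrt3\,(b/w)W$, the last term is at most
\[
6\sqrt3\,(b/w)\,|W_1||W_2||W_3|\le2bw^2
\]
in modulus.

We next need a refined Kato inequality, a variant of those known for
$p$-harmonic maps~\cite{kato}. At almost every point with $w>0$ set
\[
u_j=W_j/w\,,\qquad \phi_i=\partial_iw=\la S_{ij},u_j\ra\,,\qquad
\eta=\phi_iu_i\,.
\]
Eq.~\ref{eom} says that $S$ is symmetric and that $S_{ii}=-s\eta$. Here
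$s=1-\eps$ if $\Lambda^{-1}<w<\Lambda$, and $s=0$ otherwise. (On a level set
of $w$ we have $\phi=0$ almost everywhere, so the end points do not matter.)
Write $|\eta|^2=3\sigma|\phi|^2$. Then $0\le\sigma\le\frac13$ by the
Cauchy--Schwarz inequality. The traceless tensor
$P_{ij}=\frac12(\phi_iu_j+\phi_ju_i)-\frac13\delta_{ij}\eta$ satisfies
\[
|P|^2=\tfrac12(1+\sigma)|\phi|^2\,,\qquad
\la S,P\ra=(1+s\sigma)|\phi|^2\,.
\]
Applying Cauchy--Schwarz to $P$ and the traceless part $S^0$ of $S$ gives
\begin{align*}
|S|^2-|S_{ii}|^2=|S^0|^2-\tfrac23s^2|\eta|^2
&\ge2|\phi|^2\Big(\frac{(1+s\sigma)^2}{1+\sigma}-s^2\sigma\Big)\\
&=2|\phi|^2\Big(1-\frac{(1-s)^2\sigma}{1+\sigma}\Big)\,.
\end{align*}
This is trivially true if $\phi=0$, and $S=0$ almost everywhere on the set
$w=0$. Since $\sigma/(1+\sigma)\le\frac14$, Eq.~\ref{weitz} yields
\begin{equation}
\int k\,|\nabla w|^2\le\int(b-1)\,w^2\,,\qquad
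k=\begin{cases}1-\eps^2/4&\Lambda^{-1}<w<\Lambda\,,\\
3/4&\hbox{otherwise.}\end{cases}
\label{boch}
\end{equation}

\paragraph{The sharp constant.}
The usual Sobolev inequality loses a constant factor when applied to
Eq.~\ref{boch}. We use instead a theorem of Del Pino and
Dolbeault~\cite{dpd}: among functions on $\mathbb R^3$ with $u\in L^3$ and
$\nabla u\in L^2$, the ratio $\int u^4d^3x\big/\big((\int|u|^3d^3x)^{2/3}
\int|\nabla u|^2d^3x\big)$ is maximised by $u=\omega$.

Put $u=\omega v$ and $\omega=1-z$, where $z$ is the height function on
$S^3$. It obeys $|\nabla z|^2=1-z^2$ and $\nabla^2z=-3z$. After an
integration by parts the theorem becomes
\[
\int(1-z)v^4\le\|v\|_3^2\int\big((1-z)|\nabla v|^2+(1-2z)v^2\big)\,,
\]
the constant being fixed by equality at $v=1$. Adding the same inequality
with $z\to-z$, we obtain for $v\in H^1(S^3)$
\begin{equation}
\int v^4\le\|v\|_3^2\,Q(v)\,,\qquad Q(v)=\int\big(|\nabla v|^2+v^2\big)\,.
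\label{gn}
\end{equation}
Such spherical forms of the theorem are known in conformal
geometry~\cite{case}.

\paragraph{The limit $\eps\to0$.}
Take any sequence of stationary fields with $B\not\equiv0$, $\eps\to0$ and
$E_\eps\le1$. Eq.~\ref{gap} will follow if we show $E_\eps\ge1-o(1)$. In
this paragraph $c$ and $C$ are positive constants independent of $\eps$.

By Eq.~\ref{fprop}, $\|b\|_p\le2$, and so $\|w\|_1\le3$. Eq.~\ref{boch} and
the Sobolev inequality give $\|w\|_6^2\le C\int bw^2$. We apply H\"older's
inequality to this in two ways. First, $\int bw^2\le\|b\|_{3/2}\|w\|_6^2$,
so $\|b\|_{3/2}\ge c$. Since $b\le\Lambda^{-1}+w^{2-\eps}$, it follows that
$\|w\|_3\ge c$ for small $\eps$. Second,
\[
\int bw^2\le\|b\|_p\|w\|_{6-2\eps}^2
\le2\,\|w\|_1^{2\theta}\|w\|_6^{2-2\theta}\,,\qquad
\theta=\frac{\eps}{5(3-\eps)}\,,
\]
so $\|w\|_6\le e^{C/\eps}$. Every fixed power of $\|w\|_6$ is therefore
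$o(\Lambda)$.

Now let $v=[w]$. Then $\|w-v\|_3\le\Lambda^{-1}(1+\|w\|_6^2)=o(1)$. Hence
$\|v\|_3\ge c$ and $Q(v)\ge c$. Checking the three ranges of $w$ in turn, we
find
\[
(b-1)w^2\le v^{4-\eps}-v^2+\Lambda^{-2}(1+w^6)\,.
\]
The integral of the last term is $o(1)$, so Eq.~\ref{boch} and $Q(v)\ge c$
give
\[
Q(v)\le(1+o(1))\int v^{4-\eps}\,.
\]
Write $Q=Q(v)$, $m=\int v^3$ and $M=\int v^{3-\eps}$. By H\"older's
inequality and Eq.~\ref{gn}, $\int v^{4-\eps}\le(m^{2/3}Q)^{1-\eps}m^\eps$.
Thus
\begin{equation}
Q^\eps\le(1+o(1))\,m^{(2+\eps)/3}\,.
\label{Qm}
\end{equation}
As $Q\ge c$, this forces $m\ge1-o(1)$. H\"older's inequality also gives
$m^{1+\eps}\le M(\int v^4)^\eps$. With Eqs.~\ref{gn} and \ref{Qm} this
becomes
\[
m^{1+\eps}\le M\,m^{2\eps/3}Q^\eps\le(1+o(1))\,M\,m^{2/3+\eps}\,.
\]
So $M\ge(1-o(1))m^{1/3}\ge1-o(1)$. Finally
$b^p\ge v^{3-\eps}-\Lambda^{-1}$, and Eq.~\ref{fprop} gives
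$E_\eps\ge M-2\Lambda^{-1}\ge1-o(1)$. This proves Eq.~\ref{gap}.

\section{Dressed Quarks}

We give the space of fields the gauge invariant metric
$\|a\|_A^2=\int(|\nabla_Aa|^2+|a|^2)$. Since
$|\nabla|a||\le|\nabla_Aa|$, the Sobolev inequality gives
\begin{equation}
\|a\|_6\le C\|a\|_A\,,\qquad
\|a\|_{A'}\le(1+C\|A'-A\|_3)\,\|a\|_A\,,
\label{norms}
\end{equation}
with $C$ independent of $A$ and $A'$. So these norms are uniformly
equivalent to the $H^1$ norm while $A$ stays bounded in $L^3$. Let
$X_\eps(A)$ be the gradient of $E_\eps$ in this metric. The relaxation is
\begin{equation}
\dot A=-X_\eps(A)\,,\qquad\hbox{along which}\quad
\dot E_\eps=-\|X_\eps\|_A^2\,.
\label{flow}
\end{equation}

The map $A\mapsto B$ is polynomial from $H^1$ to $L^2$, and $B\mapsto W$ is
Lipschitz on $L^2$. By Eq.~\ref{dE}, $X_\eps$ is therefore Lipschitz on
bounded subsets of $H^1$, locally uniformly in $\eps>0$, and it is jointly
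continuous in $(\eps,A)$. Thus Eq.~\ref{flow} is an ordinary differential
equation in $H^1$, with unique solutions that depend continuously on $\eps$
and the initial field. They exist for all $t\ge0$, by Eq.~\ref{norms} and
the bound $\|X_\eps\|_A^2\le C_\eps E_\eps$. The flow commutes with all
gauge transformations and with rotations.

We shall use the standard fact that a field with $B=0$ is a pure gauge. (It
vanishes in Uhlenbeck's local Coulomb gauges~\cite{uhl}, and $S^3$ is simply
connected.) For such a field there is a unique $h\in H^2$ with $dh=-Ah$ and
$h(\infty)=1$, and $h$ depends continuously on $A$. Indeed, if $A_j\to A$ in
$H^1$, the $h_j$ are bounded in $W^{1,6}$. Any uniform limit of a
subsequence solves the limiting equation and so equals $h$. The equation
then gives convergence in $H^2$.

\paragraph{Convergence.}
Let $I\subset(0,1/n]$ be compact and let $E_0<\gamma_n$. We claim that there
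is a $\kappa>0$ such that
\begin{equation}
\|X_\eps(A)\|_A^2\ge\kappa\,E_\eps(A)\qquad
\hbox{whenever }\eps\in I\hbox{ and }E_\eps(A)\le E_0\,.
\label{loj}
\end{equation}
Inequalities of this type were used for the Yang--Mills flow by
R\aa de~\cite{rade}.

Suppose the claim fails. Then there are $\eps_j\to\eps\in I$ and $A_j$, with
energies $0<E_j\le E_0$ and gradients $X_j$, such that
$\|X_j\|^2_{A_j}/E_j\to0$. The $B_j$ are bounded in $L^2$. Uhlenbeck's
compactness theorem~\cite{uhl} states that a subsequence of such fields
converges weakly in $H^1$ after $H^2$ gauge transformations. So we may
assume $A_j\to A$ weakly in $H^1$ and strongly in $L^4$. Then $B_j\to B$
weakly in $L^2$, and
\[
\curl_{A_j}(A_j-A)=B_j-B+O(|A_j-A|^2)\,.
\]
Taking $a=A_j-A$ in Eq.~\ref{dE} gives $\int\la W_j,B_j-B\ra\to0$. Let
$\tilde W_j$ be obtained from the limit $B$ by Eq.~\ref{const} with
parameter $\eps_j$. It converges strongly in $L^2$, so also
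$\int\la W_j-\tilde W_j,B_j-B\ra\to0$. By strong monotonicity, $B_j\to B$
strongly in $L^2$.

Hence $A$ is stationary for $E_\eps$, and $E_\eps(A)\le E_0<\gamma_n$. So
$B=0$, and after one more gauge transformation $A=0$ and $\|A_j\|_3\to0$.
The Bianchi identity now gives
\[
\|\dv B_j\|_{H^{-1}}\le C\|A_j\|_3\|B_j\|_2=o(\|B_j\|_2)\,.
\]
Choose $a_j$ with $\curl a_j$ equal to the transverse part of $B_j$ and
$\|a_j\|_{H^1}\le C\|B_j\|_2$. Then $\curl_{A_j}a_j=B_j+o(\|B_j\|_2)$ in
$L^2$. With $c>0$ depending only on $I$, Eq.~\ref{dE} gives
$dE_{\eps_j}(a_j)\ge c\|B_j\|_2^2$ for large $j$. Thus
$\|X_j\|_{A_j}^2/E_j$ is bounded below. This contradiction proves
Eq.~\ref{loj}.

Now start the flow with $\eps\in I$ and $E_\eps\le E_0$. By Eq.~\ref{loj},
$E_\eps(t)\le E_0e^{-\kappa t}$. Moreover
$-\frac{d}{dt}\sqrt{E_\eps}\ge\frac12\sqrt\kappa\,\|X_\eps\|_A$ as long as
$E_\eps>0$. Hence
\[
\int_t^\infty\|\dot A\|_A\,dt'\le2\sqrt{E_0/\kappa}\;e^{-\kappa t/2}\,.
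\]
By Eq.~\ref{norms}, $A(t)$ stays bounded in $L^3$, and therefore converges
in $H^1$ to a pure gauge $A_\infty$. The convergence is uniform for
$\eps\in I$ and bounded sets of such initial fields. So $A_\infty$ is
continuous in $\eps$ and in the initial field.

\paragraph{The dressing.}
It remains to choose $\eps$. Define
\[
\chi_n(A)=\max\Big\{0,\ \gamma_n-\sup_{\eps\le1/n}E_\eps(A)\Big\}\,,\qquad
\eps(A)=\sum_{n\ge3}2^{-n}\chi_n(A)\,.
\]
These functions are gauge and rotation invariant. They are continuous,
because the bound on $f_\eps'$ in Eq.~\ref{fprop} does not depend on $\eps$.

If $\nu(A)<1$, Eqs.~\ref{fprop} and \ref{gap} show that $\chi_n(A)>0$ for
some $n$. For the first such $n$ we have $0<\eps(A)\le2^{1-n}<1/n$. So all
$A'$ near $A$ have $\eps(A')$ in one compact $I\subset(0,1/n]$, and
$E_{\eps(A')}(A')\le E_0$ for one $E_0<\gamma_n$.

Run the flow from $A$, with $\eps$ held at the value $\eps(A)$, and define
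$h[A]$ by
\begin{equation}
(A_\infty)^{h[A]}=0\,,\qquad h[A](\infty)=1\,.
\label{hdef}
\end{equation}
By what we have shown, $h$ is continuous on all of $\nu<1$. It is rotation
covariant, and $h[0]=1$. Since $(A^U)_\infty=(A_\infty)^U$, the function
$U^{-1}h[A]U(\infty)$ solves Eq.~\ref{hdef} for $A^U$. Uniqueness gives
Eq.~\ref{cov}, and (I) is proved.

As a check, let $A$ take values in a Cartan subalgebra. By covariance so
does $X_\eps$, and then $(\nabla^*\nabla+1)X_\eps$ is a multiple of
$\curl W$. This operator preserves the Hodge decomposition on $S^3$, so the
longitudinal part of $A$ does not move. Eq.~\ref{hdef} therefore returns
Eq.~\ref{dirac}, with the Laplacian of the sphere.

\section{The Limit of the Quark Description}

The obstruction is carried by a compact family of hedgehog fields. Let
\[
V({\bf x})=\frac{r^2-1+2i\,{\bf x}\cdot\boldsymbol\sigma}{r^2+1}
\]
be the identity map of $S^3=SU(2)$, placed in the upper left corner of
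$SU(N)$. Let $V_y$ be a continuous family of rigid colour rotations
$KVK^{-1}$ of it, and put
\begin{equation}
A_{t,y}=t\,V_y^{-1}dV_y\,,\qquad0\le t\le1\,.
\label{family}
\end{equation}
In a left invariant orthonormal frame $V^{-1}dV$ has components $2T^i$, with
$[T^i,T^j]=\epsilon_{ijk}T^k$. So $tV^{-1}dV$ has $B_k=4t(t-1)T^k$, and
\[
b=4t(1-t)\,,\qquad\nu(A_{t,y})=\big(4t(1-t)\big)^{3/2}\le1\,.
\]
The maximum, at $t=\frac12$, is the sphaleron~\cite{vanbaal,sph}.

Suppose that a dressing as in (II) exists. Since $SU(N)$ is connected,
$V^{-1}V_y$ is a small gauge transformation, and it carries $V^{-1}dV$ to
$A_{1,y}$. Eq.~\ref{dress} then gives
$h[A_{1,y}]=V_y^{-1}V\,h[V^{-1}dV]$. The maps
\[
H_{t,y}=V\,h[V^{-1}dV]\,h[A_{t,y}]^{-1}:\ S^3\to GL(N,\mathbb C)
\]
therefore equal $V_y$ at $t=1$ and are independent of $y$ at $t=0$. In other
words, \emph{a dressing would deform every family $V_y$ to a constant
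family}. We show that this is impossible, using the two families familiar
from the quantisation of Skyrmions~\cite{fr,witten}.

For $N=2$ take the loop $V_y=e^{yT^3}Ve^{-yT^3}$, $0\le y\le2\pi$.
Normalising the first column retracts $GL(2,\mathbb C)$ onto $SU(2)$. After
this, we may divide each map by its value at infinity. The loop would thus
be contractible among based maps $S^3\to S^3$. But it is the identity map
composed with a rotation through $2\pi$. It therefore represents the image
of the generator of $\pi_1(SO(3))$ under the $J$-homomorphism, which is the
non-zero element of $\pi_4(S^3)=\mathbb Z_2$~\cite{fr}.

For $N\ge3$ let $y$ range over $S^2$, and let $\ell$ be a line bundle of
degree one on $S^2$. The bundle
$(\ell\otimes\mathbb C^2)\oplus\ell^{-2}\oplus\mathbb C^{N-3}$ has $c_1=0$,
so it has a smooth unitary trivialisation. Let $V$ act on the factor
$\mathbb C^2$, and trivially on the other summands. In the trivialisation
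this is a family $V_y$ of the required kind.

Any family of maps $S^3\to GL(N,\mathbb C)$ over $S^2$ defines a vector
bundle on $S^2\times S^3\times S^1$, by serving as the gluing map around
$S^1$. Homotopic families give isomorphic bundles. A constant family gives a
bundle pulled back from the four-manifold $S^3\times S^1$, for which the
Chern character ${\rm ch}_3$ vanishes. Our family gives
$(\ell\otimes{\cal V})\oplus\ell^{-2}\oplus\mathbb C^{N-3}$, where
${\cal V}$ is the $SU(2)$ bundle on $S^3\times S^1$ glued by $V$. As $V$ has
unit degree,
\[
\int_{S^2\times S^3\times S^1}{\rm ch}_3
=\int_{S^2}c_1(\ell)\int_{S^3\times S^1}{\rm ch}_2({\cal V})=\pm1\,.
\]
This contradiction completes the proof of (II).

The threshold can be turned into a scale. Let
${\cal E}=\frac12\int d^3x\,B_i^aB_i^a$ be the magnetic energy of a field,
and let $R$ be the r.m.s.\ radius of the energy density about its centre.
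Both $\nu$ and ${\cal E}R$ are unchanged by translations and dilatations, so
we may put the centre at the origin and take $R=1$. H\"older's inequality on
the sphere then gives
\begin{equation}
\nu^{4/3}\le\int b^2=\frac{g^2}{6\pi^2}\int d^3x\,\frac{1+r^2}{2}\,
B_i^aB_i^a=\frac{g^2\,{\cal E}R}{3\pi^2}\,.
\label{ER}
\end{equation}
The non-flat fields of Eq.~\ref{family} have $R=1$ and constant $b$, so they
give equality. With $\alpha_s=g^2/4\pi$, we conclude that \emph{a single
dressing exists for all fields with ${\cal E}R<3\pi/4\alpha_s$, and none
exists for all fields with ${\cal E}R\le3\pi/4\alpha_s$}. This value was
known as the energy of the spherically symmetric sphaleron at fixed
size~\cite{sph}. Here it is the exact limit for dressings, with no symmetry
assumed.

Like the Gribov--Singer obstruction, these are statements about the space of
classical gauge fields with the boundary condition that defines colour. They
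do not cover string dressings that have no limit at infinity, and they do
not by themselves prove confinement. The dressing of Eq.~\ref{hdef} depends
on a choice of origin and unit of length, although its domain does not. We
have not studied its infra-red behaviour in perturbation theory.

\end{document}
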